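\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Hs}{\mathsf{H}}
\newcommand{\dl}{\mathfrak{d}}
\newcommand{\VFN}{\Vc^{\mathrm{FN}}_{\mathrm{sut}}}
\newcommand{\BSDA}{\widehat{\mathrm{BSDA}}}
\newcommand{\wtop}{\wedge^{\mathrm{top}}}
\newcommand{\Abpm}{\mathrm{Ab}^{\Z\text{-gr}}_{\pm1}}
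\DeclareMathOperator{\Cob}{Cob}
\DeclareMathOperator{\Bord}{Bord}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}

\title[The sutured Frohman--Nicas TQFT with corners]{The sutured Frohman--Nicas TQFT with closed components, corners, and local coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Manion and Rutter made the Frohman--Nicas TQFT into a symmetric monoidal functor, defined up to sign, on the sutured cobordisms in which every component meets both $R^+$ and $R^-$. We remove this hypothesis by using total homology, and we remove the sign ambiguity by using homology orientations. We also extend their functor to a symmetric monoidal 2-functor in dimension $1+1+1$, with local coefficients over any commutative ring. As a consequence, the decategorified bordered sutured invariant over $\Z[H_1(Y)]$ is well defined up to $\pm H_1(Y)$, as they expected. Finally, we prove that the signs cannot be fixed without extra structure, and that the $1+1+1$-dimensional theory cannot exist without an admissibility condition.
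\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Frohman--Nicas TQFT $\Vc^{\mathrm{FN}}$ \cite{FN,Don} assigns $\wedge^*H_1(\Sigma)$ to a closed surface $\Sigma$ and an up-to-sign linear map to a 3-dimensional cobordism. By work of Petkova \cite{Pet} and Hom--Lidman--Watson \cite{HLW}, it decategorifies bordered Heegaard Floer homology. It stops being a functor once disconnected surfaces are allowed, because its composition law then acquires a ``half-projective'' factor of zero \cite{Ker03}.

Manion and Rutter \cite{MR} avoid this factor by passing to the sutured cobordisms of Zarev's theory \cite{Zar}. They construct a symmetric monoidal functor $\VFN$ with values in the category $\Abpm$ of graded abelian groups and homogeneous maps modulo sign. They also identify it with a combinatorial decategorification $[\BSDA]_{\mathrm{comb}}$ of the bordered sutured invariant \cite[Theorems 1.7 and 1.14]{MR}.

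Their theory has four restrictions. Every component of a surface or cobordism must meet both kinds of sutured boundary. The maps are defined only up to sign. There is no gluing along 1-manifolds. Lastly, the $\mathrm{Spin}^c$ refinement is not made functorial, and for $H=H_1(Y)$ its invariance is proved only up to units of $\Q[H]$. These points are raised in \cite[Remarks 1.21, 1.26, 1.28, 1.30 and 1.31]{MR}. We address all four in this paper.

\vspace{0.15in}
\noindent\textbf{Arbitrary sutured cobordisms.} We begin in dimension $2+1$, with integer coefficients.

\begin{definition}\label{def:sut}
A \emph{sutured surface} is a compact oriented surface $F$ whose boundary is divided into compact 1-manifolds $S^+$ and $S^-$. A \emph{sutured cobordism} $Y\colon F_0\to F_1$ is a compact oriented 3-manifold whose boundary is divided into surfaces $-F_0$, $F_1$, $R^+$ and $R^-$, with $F_0\cap F_1=\emptyset$ and $R^\pm\cap F_i=S_i^\pm$. Any of these pieces may be empty.

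We call $F$ \emph{strict} if each of its components meets both $S^+$ and $S^-$. A cobordism between strict surfaces is \emph{strict} if each of its components meets both $R^+$ and $R^-$.
\end{definition}

The functor $\VFN$ is defined on the strict surfaces and cobordisms. To go beyond these, we use the total homology groups
\[
\Hs(F)=\bigoplus_i H_i(F,S^+),\qquad \Hs(Y)=\bigoplus_i H_i(Y,R^+),
\]
regarded as ungraded groups. The first is free abelian. We grade $\wedge^*\Hs(F)$ by the number of wedge factors.

Let $\dl(Y)$ be the determinant line of $C_*(Y,R^+\cup F_1)$; see Section~\ref{sec:background}. It is an infinite cyclic group in degree $-\chi(Y,R^+\cup F_1)$, and its two generators are the orientations of $H_*(Y,R^+\cup F_1;\R)$. Let $\Cob^{\mathrm{or}}$ be the following category. An object is a pair $(F,\ell)$, where $F$ is any sutured surface and $\ell$ is an infinite cyclic group with a parity. A morphism is a pair $(Y,\mu)$, up to homeomorphism, where $\mu\colon\dl(Y)\otimes\ell_0\to\ell_1$ is an even isomorphism. Thus $\ell$ plays the role of the degree shift in \cite{MR}, and $\mu$ is a homology orientation.

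\begin{theorem}\label{thm:all}
There is a symmetric monoidal functor $\Wc$ from $\Cob^{\mathrm{or}}$ to super abelian groups and even maps, with $\Wc(F,\ell)=\wedge^*\Hs(F)\otimes\ell$. Up to sign it is given as follows. For $i_*\colon\Hs(F_0)\oplus\Hs(F_1)\to\Hs(Y)$, put
\[
|K_Y|=\pm|\coker i_*|\,\wtop\ker i_*
\]
if $\coker i_*$ is finite, and $|K_Y|=0$ otherwise. Write $|K_Y|=\sum k_0\wedge k_1$ with homogeneous $k_i\in\wedge^*\Hs(F_i)$. Then
\begin{equation}\label{eq:formula}
\Wc(Y)(x)=\pm\sum(-1)^{n_0|k_1|}\,\varepsilon(x\wedge k_0)\,k_1,
\end{equation}
where $n_0=\rank\Hs(F_0)$ and $\varepsilon$ takes the coefficient on a generator of $\wtop\Hs(F_0)$.

The maps \eqref{eq:formula} define a symmetric monoidal functor from the category of all sutured cobordisms to $\Abpm$. Its restriction to strict cobordisms is $\VFN$.
\end{theorem}

\begin{remark}\label{rem:closed}
Taking $R^\pm=\emptyset$ gives a TQFT on the ordinary cobordism category, with no half-projective factor. Since $i_*$ respects homological degree, $\Wc(Y)$ is the tensor product of a map coming from $H_1$ and a map coming from the other homology groups. The first factor is $\Vc^{\mathrm{FN}}(Y)$. Indeed, when the cokernel of $H_1(\partial Y)\to H_1(Y)$ is finite, it is the torsion subgroup of $H_1(Y,\partial Y)\cong H^2(Y)$, so its order is $|\mathrm{tors}\,H_1(Y)|$. If $Y$ has no closed components, Poincar\'e duality shows that the second factor is nonzero whenever the first is.

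Nonempty closed 3-manifolds get the value zero. Kerler \cite{Ker98} observed that a TQFT valued in ordinary vector spaces is trivial if it vanishes on $S^1\times S^2$. There is no conflict, since $\Wc(S^2)$ has rank four and superdimension zero.
\end{remark}

\vspace{0.15in}
\noindent\textbf{The theory in dimension $1+1+1$.} Fix a commutative ring $A$. Each manifold now carries a local system $L$ of finitely generated free $A$-modules, and homology has coefficients in $L$. Boundary identifications include identifications of local systems. Put $I=[0,1]$.

\begin{definition}\label{def:corners}
A \emph{sutured 1-manifold} is a compact oriented 1-manifold $Z$ with a partition $\partial Z=Z^+\sqcup Z^-$ and a finite set $P$ of interior points, such that each component meets $Z^+\cup P$.

A \emph{surface $F\colon Z_0\to Z_1$} is a compact oriented surface whose boundary is divided into $-Z_0$, $Z_1$, $S^+$ and $S^-$, with $Z_0\cap Z_1=\emptyset$ and $S^\pm\cap Z_i=Z_i^\pm$. It is \emph{admissible} if $H_0$ and $H_2$ of $(F,S^+\cup Z_1)$ vanish with coefficients in $L\otimes k$, for every residue field $k$ of $A$.

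A \emph{cobordism $Y\colon F_0\Rightarrow F_1$} between two surfaces $Z_0\to Z_1$ is a compact oriented 3-manifold whose boundary is divided into $-F_0$, $F_1$, $(Z_0\sqcup Z_1)\times I$, $R^+$ and $R^-$. We require $R^\pm$ to meet the first three pieces in $S_0^\pm$, $S_1^\pm$ and $(Z_0^\pm\sqcup Z_1^\pm)\times I$. It is \emph{admissible} if $H_0$ and $H_3$ of $(Y,R^+\cup F_1)$ vanish in the same sense.
\end{definition}

For trivial coefficients, admissibility says that each component of $F$ meets $S^+\cup Z_1$ and $S^-\cup Z_0$, and that each component of $Y$ meets $R^+\cup F_1$ and $R^-\cup F_0$. When $Z_0=Z_1=\emptyset$, this recovers the strict category. Closed components can be admissible too, for instance when $A$ is a field and $L$ is nontrivial of rank one.

A \emph{line} is an invertible $A$-module placed in one degree. The bicategory $\Bord_A$ has sutured 1-manifolds as objects. Its 1-morphisms are pairs $(F,\ell)$ of an admissible surface and a line. Its 2-morphisms are homeomorphism classes of pairs $(Y,\mu)$, where $Y$ is admissible and $\mu\colon\dl(Y)\otimes\ell_0\to\ell_1$ is an isomorphism of lines. Let $\Alg_A$ be the bicategory of $\Z$-graded $A$-algebras, graded bimodules and degree-preserving bimodule maps.

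For a sutured 1-manifold $Z$, put $U=H_1(Z,Z^+\cup P)$ and $N=H_0(P)$, with boundary map $\partial\colon U\to N$. Let $\A(Z)$ be the Clifford algebra generated by $U$ in degree $1$ and $N^*$ in degree $-1$, with relations
\[
u^2=0,\qquad \xi^2=0,\qquad u\xi+\xi u=\xi(\partial u)\qquad(u\in U,\ \xi\in N^*).
\]

\begin{theorem}\label{thm:extended}
There is a symmetric monoidal pseudofunctor $\Vc\colon\Bord_A\to\Alg_A$ with $\Vc(Z)=\A(Z)$ and
\[
\Vc(F,\ell)=\wtop N_1^*\otimes\wedge^*H_1(F,S^+\cup P_0\cup P_1)\otimes\ell .
\]
It commutes with change of rings. For $A=\Z$, trivial coefficients and $Z_0=Z_1=\emptyset$, it agrees with $\Wc$, and hence with $\VFN$ up to sign.
\end{theorem}

\begin{example}
Let $L$ have rank one and let $P$ be one point. An interval with $Z^+=\emptyset$ gets the algebra $A[\mathsf E]/(\mathsf E^2)$. A circle with holonomy $t$ gets
\[
A\langle\mathsf E,\mathsf F\rangle/(\mathsf E^2,\ \mathsf F^2,\ \mathsf{EF}+\mathsf{FE}-(t-1)).
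\]
For $t=1$ these are the algebras of Manion's open-closed theories \cite{Man22,Man23a,Man23b}. When $S^+=\emptyset$, our bimodules are shifts of his groups $\wedge^*H_1(F,P)$. For general $t$ we obtain, up to normalization, the odd relations of $U_q(\mathfrak{gl}(1|1))$, as anticipated in \cite[Remark 1.32]{MR}.
\end{example}

\vspace{0.15in}
\noindent\textbf{Integral group rings.} Let $G$ be any abelian group, possibly with torsion. A principal $G$-bundle determines a rank one local system over $\Z[G]$. Lifting the cells of $Y$ then gives a \emph{cellular} generator of $\dl(Y)$, which is well defined up to $\pm G$.

\begin{theorem}\label{thm:ZH}
Using cellular generators, $\Vc$ defines a symmetric monoidal functor from strict sutured cobordisms with principal $G$-bundles to graded $\Z[G]$-modules and homogeneous maps modulo $\pm G$.

Let $Y$ be connected and let $H=H_1(Y)$. The value of this functor on the maximal abelian cover of $Y$ is the map $[\BSDA(Y,\Gamma;\Xi_{\mathrm{norm}})]^{\Z[H]}_{\mathrm{comb}}$ of \cite[Definition 9.19]{MR}, for every set of choices $\Xi_{\mathrm{norm}}$. In particular, that map is independent of the choices up to $\pm H$.
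\end{theorem}

The last sentence confirms the expectation of \cite[Remark 1.21]{MR}. We need no vanishing hypothesis on $H_2$ of the cover; compare \cite[Remark 1.25]{MR}.

\vspace{0.15in}
\noindent\textbf{Obstructions.} One would like a single theory in dimension $1+1+1$, with no orientations and no admissibility conditions. No such theory exists.

\begin{theorem}\label{thm:nogo}
\leavevmode
\begin{enumerate}
\item No choice of signs for the maps $\VFN(Y)$ gives a functor from strict sutured cobordisms to abelian groups.
\item Any extension of $\VFN$ to all sutured cobordisms assigns a group of rank at least two to the disk with $S^+=\emptyset$. Thus $\wedge^*H_1(F,S^+)$ cannot serve as the state space of every surface.
\item Let $A\neq0$, and define $\Bord_A^{\mathrm{all}}$ like $\Bord_A$, with trivial coefficients and no admissibility conditions. No symmetric monoidal pseudofunctor $\Bord_A^{\mathrm{all}}\to\Alg_A$ agrees with $\Vc$ on strict sutured surfaces, whichever algebras it assigns to 1-manifolds.
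\end{enumerate}
\end{theorem}

\vspace{0.15in}
\noindent\textbf{Additional remarks.}

\begin{remark}
Our maps are a chain-level form of Lescop's Alexander function \cite{Les} and of the functors of Florens--Massuyeau \cite{FM}. Those functors are defined on connected surfaces, up to $\pm G$, over a field or over $\Z[G]$ with $G$ free abelian. Refining torsion by homology orientations and lifts of cells is due to Turaev \cite{Tur}, and was done for sutured manifolds in \cite{FJR}. On connected surfaces, Kerler \cite{Ker03} fixes the sign of $\Vc^{\mathrm{FN}}$ using 2-framings, and Andreev \cite{And} recovers the up-to-sign theory from configuration spaces.

With trivial coefficients, gluing formulas for surfaces are due to Manion \cite{Man22,Man23a,Man23b}. They include non-admissible surfaces, but hold up to isomorphism and do not involve 3-manifolds. Gluing of Clifford bimodules also appears in the free fermion theory of Ludewig--Roos \cite{LR}. TQFTs over $\mathbb C$ related to abelian torsion have been built from quantum groups in \cite{BCGP,GY}, and De Renzi \cite{DeR} extends theories of that kind to circles under a similar admissibility condition. The extra factor in Remark~\ref{rem:closed} was suggested by Rozansky--Witten theory \cite{RW} with target an abelian surface.
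\end{remark}

\begin{remark}
As in \cite{MR}, our comparison with Floer theory uses the combinatorial mod 2 grading, and we do not relate that grading to Zarev's group-valued gradings. We do not extend the theory to points or identify it with that of \cite{GY}. Theorem~\ref{thm:nogo}(3) does not exclude a derived target.
\end{remark}

\vspace{0.15in}
\noindent\textbf{Organization.} Section~\ref{sec:background} reviews determinant lines. Section~\ref{sec:transfer} constructs a transfer map on exterior algebras, on which everything else rests. Theorems~\ref{thm:extended}, \ref{thm:all}, \ref{thm:ZH} and \ref{thm:nogo} are proved in Sections~\ref{sec:extended}, \ref{sec:all}, \ref{sec:ZH} and \ref{sec:nogo} respectively.

\section{Background}\label{sec:background}

\subsection{Conventions}

Manifolds and homeomorphisms are piecewise linear, and $C_*$ denotes singular chains. Graded modules obey the Koszul sign rule. For $\xi\in M^*$, let $\iota_\xi$ be the odd derivation of $\wedge^*M$ extending $\xi$. For $\lambda=\xi_1\wedge\dots\wedge\xi_n$, let $\iota_\lambda=\iota_{\xi_1}\cdots\iota_{\xi_n}$.

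The notation $M[i]$ means the module $M$ placed in homological degree $i$. A \emph{finite projective} module is a finitely generated projective module of constant rank. A complex has \emph{amplitude} $[a,b]$ if it is quasi-isomorphic to a complex of finite projective modules in degrees $a,\dots,b$. For the chain complex of a compact polyhedral pair, this holds exactly when the homology over every residue field vanishes outside $[a,b]$. So $F$ is admissible when $C_*(F,S^+\cup Z_1)$ has amplitude $[1,1]$, and $Y$ is admissible when $C_*(Y,R^+\cup F_1)$ has amplitude $[1,2]$.

\subsection{Determinant lines}

We use the Knudsen--Mumford determinant functor \cite[Theorem 2]{KM}, \cite{Knu}, shifted by one homological degree. It assigns a line $\dl(C)$ to each complex of finite amplitude. It is functorial for isomorphisms in the derived category and commutes with change of rings. For $C\subset C'$ there is an \emph{additivity} isomorphism $\dl(C)\otimes\dl(C'/C)\cong\dl(C')$, and the following hold.
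\begin{enumerate}
\item[(D1)] Additivity is natural for quasi-isomorphisms of short exact sequences. Also $\dl(0)=A$, so the line of an acyclic complex is canonically trivial, compatibly with additivity.
\item[(D2)] Take a commutative $3\times3$ diagram with short exact rows and columns. The two decompositions of the middle line into the four corner lines differ by the Koszul symmetry. In particular, additivity is associative, and it is commutative on direct sums.
\item[(D3)] For $B$ finite projective, $\dl(B[1])$ is $\wtop B$ in degree $\rank B$. Additivity for such complexes is the wedge product.
\end{enumerate}
For a cobordism $Y$ we put $\dl(Y)=\dl(C_*(Y,R^+\cup F_1))$.

\section{Transfer maps}\label{sec:transfer}

In this section all complexes are nonnegatively graded and have $H_0=0$. Write $\wedge(C)=\wedge^*H_1(C)$. A chain map $g$ induces an algebra map $g_*$ on $\wedge(-)$. An inclusion $j\colon C\subset C'$ is \emph{good} if $C'/C$ has amplitude $[1,2]$, and we then put $\dl(j)=\dl(C'/C)$. We will define a degree-preserving map
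\[
j^!\colon\wedge(C')\to\wedge(C)\otimes\dl(j).
\]

\subsection{Definition}

A \emph{presentation} of a chain map $C\to C'$ is a factorization $C\subset\widetilde C\to C'$ in which the second map is a quasi-isomorphism and $B=\widetilde C/C$ is a complex $[B_2\to B_1]$ of finite projective modules. One exists whenever the mapping cone has amplitude $[1,2]$. Indeed, replace the map by the inclusion into its mapping cylinder, and pull back the resulting extension along a quasi-isomorphism from such a $B$ to the quotient.

Fix a presentation of a good inclusion $j$. Let $M$ be the first homology of the preimage of $B_1$ in $\widetilde C$. There are exact sequences
\[
0\to H_1(C)\to M\to B_1\to0,\qquad B_2\xrightarrow{\ \delta\ }M\to H_1(C')\to0 .
\]
Divide $\wedge^*M$ by the span of the products having fewer than $\rank B_1$ factors outside $H_1(C)$. The quotient map is the Berezin integral
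\[
\textstyle\int\colon\wedge^*M\to\wedge(C)\otimes\wtop B_1 .
\]
The acyclic complex $B_2\xrightarrow{\id}B_2$ in degrees $2$ and $1$ gives an isomorphism $\wtop B_2\otimes\dl(B_2[2])\cong A$. Let $\kappa_{B_2}$ be the element corresponding to $1$.

\begin{definition}
For $x\in\wedge(C')$, choose a lift $\tilde x\in\wedge^*M$ and put
\[
j^!(x)=(\textstyle\int\otimes\id)\big(\tilde x\wedge\delta(\kappa_{B_2})\big)\in\wedge(C)\otimes\dl(B_1[1])\otimes\dl(B_2[2])\cong\wedge(C)\otimes\dl(j).
\]
\end{definition}

The choice of lift does not matter, because $\delta(\wtop B_2)$ annihilates the ideal generated by $\delta(B_2)$.

Identities between these maps can be checked after localizing $A$. We may therefore assume that $B_1$ has a basis $e_1,\dots,e_b$ and $B_2$ has a basis $f_1,\dots,f_a$. Lift the $e_i$ to $M$, so that $M=H_1(C)\oplus B_1$. For a basis element $e$, let $[e]$ be the generator $e$ of $\dl(Ae[1])$. For a basis element $f$, define $[f]\in\dl(Af[2])$ by $\kappa_{Af}=f\otimes[f]$.

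Adjoin the $[e]$ and $[f]$ to $\wedge^*M$ as anticommuting symbols of degrees $1$ and $-1$. By (D2), the line $\dl(B)$ is generated by the product of all the symbols, additivity for subcomplexes spanned by basis elements is multiplication of symbols, and $\kappa_{B_2}=\prod_f f[f]$. Consider the operators
\[
\tau_e=[e]\,\iota_{e^*},\qquad \rho_f=\text{multiplication by }\delta(f)[f].
\]
The operator $\tau_e$ replaces $e$ by $[e]$ and kills the monomials that do not contain $e$. Hence
\begin{equation}\label{eq:local}
j^!(x)=\prod_e\tau_e\prod_f\rho_f\;\tilde x .
\end{equation}
All these operators have degree zero. The $\tau_e$ commute with each other, and so do the $\rho_f$. Moreover $\tau_e$ commutes with $\rho_f$ if $e$ does not occur in $\delta(f)$. Explicitly, if
\begin{equation}\label{eq:explicit}
\tilde x\wedge\delta f_1\wedge\dots\wedge\delta f_a=z\wedge e_1\wedge\dots\wedge e_b+(\text{terms omitting some }e_i)
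\end{equation}
with $z\in\wedge(C)$, then $j^!(x)=\pm z\otimes[e_1]\cdots[e_b][f_1]\cdots[f_a]$, with a sign independent of $x$.

\begin{lemma}
The map $j^!$ does not depend on the presentation.
\end{lemma}

\begin{proof}
First add to $\widetilde C$ an acyclic summand $Af\to Ae$ with $f\mapsto e$. If $y$ does not involve $e$, then $\tau_e\rho_fy=[e][f]y$. By the definition of $[f]$, the product $[e][f]$ is the canonical generator of the line of the new summand. So adding an acyclic two-term complex of finite projective modules does not change $j^!$.

Now let $\widetilde C$ and $\widetilde C'$ be two presentations, with quotients $B$ and $B'$. Since $B$ is a bounded complex of projectives, there is a map $u\colon\widetilde C\to\widetilde C'$ extending $\id_C$ that commutes with the maps to $C'$ up to homotopy relative to $C$. It is a quasi-isomorphism, and it respects the identifications of first homology groups and of lines.

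Let $B^0$ be the complex $B_2'\xrightarrow{\id}B_2'$ in degrees $2$ and $1$. A lift of $B_2'$ to $\widetilde C'$ extends $u$ to a quasi-isomorphism $\widetilde C\oplus B^0\to\widetilde C'$. The induced map $B\oplus B^0\to B'$ is onto in degree $2$ and onto on $H_1$, so it is onto. Its kernel $B^1$ is an acyclic two-term complex of finite projective modules, so the map splits. Therefore $\widetilde C\oplus B^0\cong\widetilde C'\oplus B^1$ relative to $C$, and the first paragraph applies.
\end{proof}

\subsection{Properties}

\begin{proposition}\label{prop:transfer}
Transfers along good inclusions have the following properties.
\begin{enumerate}
\item[(a)] If $j$ is a quasi-isomorphism, then $j^!=j_*^{-1}$.
\item[(b)] For $j\colon C\subset C'$ and $j'\colon C'\subset C''$, we have $(j'j)^!=(j^!\otimes\id)\,j'^!$ under the isomorphism $\dl(j'j)\cong\dl(j)\otimes\dl(j')$.
\item[(c)] Let $j\colon C\subset C'$ and $k\colon D\subset D'$. Suppose $g\colon C'\to D'$ sends $C$ into $D$ and induces a quasi-isomorphism $C'/C\to D'/D$. Then $k^!g_*=g_*j^!$, where $g$ identifies $\dl(j)$ with $\dl(k)$.
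\item[(d)] $(j\oplus j')^!(x\wedge x')=j^!(x)\wedge j'^!(x')$, where the lines are moved to the right by the Koszul rule.
\item[(e)] $j^!(j_*m\wedge x)=m\wedge j^!(x)$ for $m\in H_1(C)$, and $j^!\iota_\xi=\iota_{\xi j_*}j^!$ for $\xi\in H_1(C')^*$.
\item[(f)] For complexes of projective modules, $j^!$ commutes with every change of rings.
\end{enumerate}
\end{proposition}

\begin{proof}
For (a), use the presentation $\widetilde C=C$.

For (b), present $j$ by $\widetilde C$, and then present $\widetilde C\to C''$ by $\widetilde C'$. The complex $\widetilde C'$ presents $j'j$, and the pushout $C'\oplus_{\widetilde C}\widetilde C'$ presents $j'$. Let $e,f$ run over bases of $\widetilde C/C$, and let $e',f'$ run over bases of $\widetilde C'/\widetilde C$. By \eqref{eq:local},
\[
(j^!\otimes\id)j'^!(x)=\prod\tau_e\prod\rho_f\prod\tau_{e'}\prod\rho_{f'}\;\tilde x .
\]
No $e'$ occurs in any $\delta(f)$, so the two middle products commute. Exchanging them gives \eqref{eq:local} for $j'j$. The identifications of lines agree by (D1) and (D2).

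For (c), push out a presentation of $j$ along $C\to D$. This gives a presentation of $k$ with the same quotient $B$, and the definition is natural under the pushout. For (d), use the direct sum of two presentations in \eqref{eq:local}.

For (e), multiplication by $m$ commutes with every $\tau_e$ and $\rho_f$. The pullback of $\xi$ to $M$ vanishes on $\delta(B_2)$, so its contraction also commutes with these operators. For (f), a presentation remains a presentation after a change of rings, and $H_1$ commutes with the change because $H_0=0$.
\end{proof}

\section{The extended TQFT}\label{sec:extended}

\subsection{Composition of cobordisms}

For a surface $F$ and a cobordism $Y$ as in Definition~\ref{def:corners}, put
\[
C(F)=C_*(F,S^+\cup P_0\cup P_1),\qquad C(Y)=C_*\big(Y,R^+\cup(P_0\cup P_1)\times I\big),
\]
and $V(F)=H_1(C(F))$.

\begin{lemma}\label{lem:adm}
Admissibility holds for cylinders and is preserved by gluing and by disjoint union. If $F$ is admissible, then $C(F)$ has amplitude $[1,1]$. If $Y$ and its ends are admissible, then $j\colon C(F_1)\subset C(Y)$ is good, and $\dl(j)=\dl(Y)$ canonically.
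\end{lemma}

\begin{proof}
Complexes of a given amplitude are closed under extensions. For a cylinder, the complex in the admissibility condition is acyclic. By excision, the complex $C_*(F,S^+\cup Z_1)$ of a composite surface is an extension of those of the two pieces. The same is true of $C_*(Y,R^+\cup F_1)$ for cobordisms glued along a surface. For cobordisms glued along $Z\times I$, this complex is quasi-isomorphic to the direct sum of those of the pieces. This follows from Mayer--Vietoris, because the pair $(Z\times I,\,Z^+\times I\cup Z\times\{1\})$ is acyclic.

The complex $C(F)$ is, up to quasi-isomorphism, an iterated extension of $C_*(Z_1,Z_1^+\cup P_1)$, $C_*(F,S^+\cup Z_1)$ and $N_0[1]$. Each of these has amplitude $[1,1]$. Finally, the arcs $P_i\times I$ retract into $F_1$, so $C(Y)/C(F_1)$ is canonically quasi-isomorphic to $C_*(Y,R^+\cup F_1)$.
\end{proof}

The proof gives, for both kinds of gluing and for disjoint union, an isomorphism
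\begin{equation}\label{eq:dglue}
\dl(Y'\cup Y)\cong\dl(Y')\otimes\dl(Y).
\end{equation}
This does not use admissibility. By (D1) and (D2), these isomorphisms are associative and satisfy the interchange laws up to the Koszul symmetry. They also respect the canonical trivialization of $\dl$ on mapping cylinders. We compose 1-morphisms by gluing surfaces and tensoring lines, and we compose the isomorphisms $\mu$ by means of \eqref{eq:dglue}.

To handle the monoidal structures we use double categories, as in \cite{SP}. On the cobordism side, the tight morphisms are isomorphisms of sutured 1-manifolds and the loose morphisms are the pairs $(F,\ell)$. The squares are the pairs $(Y,\mu)$, with their sides identified by tight morphisms. All structural isomorphisms are given by mapping cylinders. On the algebraic side we use graded algebras, their isomorphisms, bimodules and bimodule maps.

Both are symmetric monoidal double categories in which every tight morphism is invertible and has a companion, namely a cylinder or a twisted identity bimodule. By Hansen--Shulman \cite[Theorems 1.1 and 1.2]{HS}, the underlying bicategories of such double categories are symmetric monoidal, and a strong symmetric monoidal double functor induces a symmetric monoidal pseudofunctor. It therefore suffices to construct such a double functor. Our constructions are natural under isomorphisms of sutured 1-manifolds, so we only discuss squares with identity sides.

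\subsection{Bimodules and bimodule maps}

Let $F\colon Z_0\to Z_1$. There are maps $U_i\to V(F)$ induced by inclusion, and boundary maps $\partial_i\colon V(F)\to N_i$. The map $\partial_i$ restricts to $\partial$ on $U_i$ and to zero on $U_{1-i}$. For $\xi\in N_i^*$, write $\iota_\xi$ for contraction with $\xi\partial_i$. It follows that the formulas
\[
\begin{aligned}
u\cdot x&=u\wedge x,&\xi\cdot x&=\iota_\xi x&&(u\in U_1,\ \xi\in N_1^*),\\
x\cdot u&=x\wedge u,\quad&x\cdot\xi&=-(-1)^{|x|}\iota_\xi x\quad&&(u\in U_0,\ \xi\in N_0^*)
\end{aligned}
\]
make $\wedge^*V(F)$ an $(\A(Z_1),\A(Z_0))$-bimodule. We set
\[
\Vc(F)=\wtop N_1^*\otimes\wedge^*V(F),\qquad\Vc(F,\ell)=\Vc(F)\otimes\ell,
\]
where the actions pass the lines by the Koszul rule.

For $Y\colon F_0\Rightarrow F_1$, let $i$ and $j$ be the inclusions of $C(F_0)$ and $C(F_1)$ in $C(Y)$. Define
\[
T_Y=j^!\,i_*\colon\wedge^*V(F_0)\to\wedge^*V(F_1)\otimes\dl(Y).
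\]
Let $\Vc(Y,\mu)$ be the map obtained by applying $T_Y$ and then $\mu$.

\begin{proposition}\label{prop:vertical}
The map $\Vc(Y,\mu)$ is a bimodule map. These maps respect composition along surfaces. A mapping cylinder acts by the map induced by its homeomorphism.
\end{proposition}

\begin{proof}
An element of $U_0$ or $U_1$ has the same image in $H_1(C(Y))$ whether it comes from $F_0$ or from $F_1$. The boundary maps $\partial_0,\partial_1$ on both ends extend to $H_1(C(Y))$. So $i_*$ commutes with the actions, and so does $j^!$ by Proposition~\ref{prop:transfer}(e).

Let $Y'\colon F_1\Rightarrow F_2$, with inclusions $i'$ and $j'$. Let $g$ and $k$ be the inclusions of $C(Y)$ and $C(Y')$ in $C(Y'\cup Y)$. By excision, $g$ induces a quasi-isomorphism $C(Y)/C(F_1)\to C(Y'\cup Y)/C(Y')$. Parts (c) and (b) of Proposition~\ref{prop:transfer} now give
\[
T_{Y'}T_Y=j'^!\,i'_*\,j^!\,i_*=j'^!\,k^!\,g_*\,i_*=(kj')^!(gi)_*=T_{Y'\cup Y},
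\]
with the lines identified by \eqref{eq:dglue}. The last assertion follows from part (a).
\end{proof}

\subsection{Gluing along 1-manifolds}

From now on we suppress the lines $\ell$, which are simply carried along by the Koszul symmetry. Let $F\colon Z_0\to Z_1$ and $F'\colon Z_1\to Z_2$ have composite $F''$. Put
\[
\widehat C(F'')=C_*(F'',S^+\cup P_0\cup P_1\cup P_2),\qquad \widehat V=H_1(\widehat C(F'')),
\]
so that the hat retains the middle points $P_1$. The Mayer--Vietoris sequence and the sequence of a triple give exact sequences
\begin{equation}\label{eq:two}
U_1\to V(F')\oplus V(F)\to\widehat V\to0,\qquad 0\to V(F'')\to\widehat V\xrightarrow{\partial_1}N_1\to0 .
\end{equation}
The second uses $H_0(C(F''))=0$, and it splits because $N_1$ is free. For $\lambda\in\wtop N_1^*$, the operator $\iota_\lambda$ therefore maps $\wedge^*\widehat V$ into $\wedge^*V(F'')$. Define
\begin{equation}\label{eq:c}
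c\big((\lambda'\otimes x')\otimes(\lambda\otimes x)\big)=(-1)^{|\lambda||x'|}\,\lambda'\otimes\iota_\lambda(x'\wedge x).
\end{equation}

\begin{proposition}\label{prop:c}
Formula \eqref{eq:c} gives a bimodule isomorphism $\Vc(F')\otimes_{\A(Z_1)}\Vc(F)\cong\Vc(F'')$. These isomorphisms are associative, and they are natural with respect to cobordisms.
\end{proposition}

\begin{proof}
Consider $\wedge^*V(F')\otimes_A\wedge^*V(F)$. By the first sequence in \eqref{eq:two}, its quotient by the relations $x'u\otimes x=x'\otimes ux$, for $u\in U_1$, is $\wedge^*\widehat V$. For $\xi\in N_1^*$, the element $x'\xi\otimes x-x'\otimes\xi x$ has image
\[
-(-1)^{|x'|}\iota_\xi(x'\wedge x)\in\wedge^*\widehat V.
\]
So the tensor product over $\A(Z_1)$ is the quotient of $\wedge^*\widehat V$ by the images of the $\iota_\xi$. A splitting $\widehat V=V(F'')\oplus N_1$ identifies this quotient with $\wedge^*V(F'')\otimes\wtop N_1$. Hence $c$ is well defined and bijective. It respects the outer actions, because $\partial_1$ vanishes on $U_0$ and $U_2$, $\partial_0$ vanishes on $V(F')$, and $\partial_2$ vanishes on $V(F)$.

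For associativity, take three composable surfaces and elements $\lambda_r\otimes x_r$ for $r=1,2,3$. We compute in the homology of the triple composite relative to $S^+$ and all four sets of points. Contraction with $N_1^*$ kills $x_3$, and contraction with $N_2^*$ kills $x_1$. Both bracketings therefore give
\[
(-1)^{|\lambda_1|(|x_2|+|x_3|)+|\lambda_2||x_3|}\,\lambda_3\otimes\iota_{\lambda_2}\iota_{\lambda_1}(x_3\wedge x_2\wedge x_1).
\]

For naturality, let $Y\colon F_0\Rightarrow F_1$ and $Y'\colon F_0'\Rightarrow F_1'$ be glued along $Z_1\times I$ to give $Y''$. Define $\widehat C(Y'')$ by retaining the middle arcs $P_1\times I$. There are maps of good inclusions
\[
\begin{array}{ccccc}
C(F_1')\oplus C(F_1)&\longrightarrow&\widehat C(F_1'')&\longleftarrow&C(F_1'')\\
\cap&&\cap&&\cap\\
C(Y')\oplus C(Y)&\longrightarrow&\widehat C(Y'')&\longleftarrow&C(Y'').
\end{array}
\]
As in Lemma~\ref{lem:adm}, both are quasi-isomorphisms on the quotients, and together they induce \eqref{eq:dglue}. Let $\widehat T$ be defined like $T_{Y''}$, using the hatted complexes. We apply Proposition~\ref{prop:transfer} three times. By (c) and (d) for the left square, $\widehat T(x'\wedge x)=T_{Y'}x'\wedge T_Yx$. By (c) for the right square, $\widehat T$ restricts to $T_{Y''}$. By (e), $\widehat T$ commutes with $\iota_\lambda$. Hence
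\[
T_{Y''}\,\iota_\lambda(x'\wedge x)=\iota_\lambda(T_{Y'}x'\wedge T_Yx),
\]
which is the required naturality.
\end{proof}

\subsection{Units and the monoidal structure}

The arcs $P\times I$ span a copy of $N$ in $V(Z\times I)$. If $U$ is included from the outgoing end, then $V(Z\times I)=U\oplus N$. Write $\iota^{\mathrm{out}}$ and $\iota^{\mathrm{in}}$ for the contractions at the two ends. On $N$ they differ by a sign. Let $n=\rank N$, and choose $\lambda\in\wtop N^*$ and $\omega\in\wtop N$ with $\iota^{\mathrm{out}}_\lambda\omega=1$. The element
\[
1_Z=\lambda\otimes\omega\in\Vc(Z\times I)
\]
has degree zero and does not depend on the choice.

\begin{proposition}\label{prop:unit}
The map $a\mapsto a\cdot1_Z$ is a bimodule isomorphism $\A(Z)\to\Vc(Z\times I)$. It satisfies the left and right unit axioms for $c$.
\end{proposition}

\begin{proof}
The outgoing and incoming images of $u\in U$ differ by an element of $N$, which is annihilated by $\omega$. Therefore
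\[
u\cdot1_Z=\lambda\otimes\omega\wedge u=1_Z\cdot u,\qquad
\xi\cdot1_Z=(-1)^n\lambda\otimes\iota_\xi^{\mathrm{out}}\omega=1_Z\cdot\xi .
\]
So the map is a bimodule map. The products of elements of $\wedge^*U$ with elements of $\wedge^*N^*$ span $\A(Z)$. Acting on $\omega$ maps $\wedge^*U\otimes\wedge^*N^*$ bijectively onto $\wedge^*U\otimes\wedge^*N$. Hence the map is bijective.

Now glue $Z\times I$ to one end of a surface $F$. Let $x\mapsto x^\circ$ be the identification of $\wedge^*V(F)$ with the exterior algebra of the longer surface that is given by the unit constraint. In $\wedge^*\widehat V$, the difference $x^\circ-x$ lies in the ideal generated by the arcs $P\times I$, so $\omega\wedge x=\omega\wedge x^\circ$. Also $x^\circ$ is killed by the contractions at the middle points. For the two ends we obtain
\begin{align*}
c\big(1_Z\otimes(\lambda\otimes x)\big)&=(-1)^n(\iota_\lambda^{\mathrm{in}}\omega)\,\lambda\otimes x^\circ=\lambda\otimes x^\circ,\\
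c\big((\lambda'\otimes x)\otimes1_Z\big)&=(-1)^{n|x|}\lambda'\otimes\iota_\lambda(x^\circ\wedge\omega)=\lambda'\otimes x^\circ.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extended}]
Propositions~\ref{prop:vertical}, \ref{prop:c} and \ref{prop:unit} show that $\Vc$ is a double functor. The groups $U$, $N$ and $V(F)$ take disjoint unions to direct sums. This gives $\A(Z)\otimes\A(Z')\cong\A(Z\sqcup Z')$, and the wedge product gives a bimodule isomorphism $\Vc(F)\otimes\Vc(F')\cong\Vc(F\sqcup F')$.

The latter isomorphism is natural for cobordisms by Proposition~\ref{prop:transfer}(d). It is compatible with $c$, and it sends $1_Z\otimes1_{Z'}$ to $1_{Z\sqcup Z'}$. Both statements hold because $\iota_{\lambda\wedge\lambda'}=\iota_\lambda\iota_{\lambda'}$ and each contraction kills the other summand.

The associators, unitors and symmetries are mapping cylinders, which act by their induced maps. Their compatibility with these isomorphisms thus reduces to the associativity and graded commutativity of the wedge product. So $\Vc$ is a strong symmetric monoidal double functor. It commutes with change of rings by Proposition~\ref{prop:transfer}(f). The comparison with $\Wc$ is Proposition~\ref{prop:compare} below.
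\end{proof}

\section{Arbitrary sutured cobordisms}\label{sec:all}

In this section $A=\Z$, coefficients are trivial, and $Y\colon F_0\to F_1$ is any sutured cobordism. We write $V_i=\Hs(F_i)$, $C(F_i)=C_*(F_i,S_i^+)$ and $C(Y)=C_*(Y,R^+)$. The inclusion $C(F_1)\subset C(Y)$ need not be good, so we replace it by a good inclusion built from total homology.

\subsection{Models and gluing}

Choose a finitely generated free abelian group $E$ and a surjection $K_1=V_0\oplus V_1\oplus E\to\Hs(Y)$ extending $i_*$. Let $K_2$ be its kernel. We call the complex $K=[K_2\to K_1]$ a \emph{model} for $Y$. It contains subcomplexes $i\colon V_0[1]\subset K$ and $j\colon V_1[1]\subset K$, and $j$ is good. Put
\[
\dl'(Y)=\dl(j),\qquad T'_Y=j^!i_*\colon\wedge^*V_0\to\wedge^*V_1\otimes\dl'(Y).
\]
The line $\dl'(Y)$ is determined canonically by the isomorphism
\begin{equation}\label{eq:dprime}
\dl(V_1[1])\otimes\dl'(Y)\cong\dl(\Hs(Y)[1]).
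\end{equation}
Two models, built from $E$ and $E'$, embed quasi-isomorphically in the model built from $E\oplus E'$. So $T'_Y$ is independent of the model by Proposition~\ref{prop:transfer}(c).

\begin{lemma}\label{lem:formula}
For either generator of $\dl'(Y)$, the map $T'_Y$ is given by \eqref{eq:formula}.
\end{lemma}

\begin{proof}
The kernel of the projection $K_2\to E$ is $\ker i_*$, and its cokernel is $\coker i_*$. Thus $K_2=\ker i_*\oplus K_2'$, where $K_2'$ injects into $E$. We apply \eqref{eq:explicit} with $B_1=V_0\oplus E$.

If $\coker i_*$ is infinite, no term of $\wtop K_2$ contains a whole basis of $E$, so $T'_Y=0$. Otherwise the terms containing a whole basis of $E$ sum to $|K_Y|\wedge\wtop E$. It remains to take the part of $x\wedge k_0\wedge k_1$ that contains $\wtop V_0$, and to move $\wtop V_0$ to the right of $k_1$. This gives \eqref{eq:formula}.
\end{proof}

Let $Y'\colon F_1\to F_2$, and let $Y''$ be the composite. Mayer--Vietoris gives an exact sequence
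\begin{equation}\label{eq:MV}
V_1\xrightarrow{\ \phi\ }\Hs(Y')\oplus\Hs(Y)\to\Hs(Y'')\to\ker\phi\to0 .
\end{equation}

\begin{lemma}\label{lem:glue}
If $\phi$ is injective, then $T'_{Y''}=T'_{Y'}T'_Y$ under an additivity isomorphism $\dl'(Y'')\cong\dl'(Y')\otimes\dl'(Y)$. If $\phi$ is not injective, then both sides are zero.
\end{lemma}

\begin{proof}
Let $K$ and $K'$ be models for $Y$ and $Y'$, and let $K''$ be their pushout along $V_1[1]$. It is a two-term free complex with $H_1(K'')=\coker\phi$ and $H_2(K'')=\ker\phi$. Exactly as in Proposition~\ref{prop:vertical}, the composite $T'_{Y'}T'_Y$ equals $j''^!i''_*$ for the inclusions of $V_2[1]$ and $V_0[1]$ in $K''$. If $\phi$ is injective, \eqref{eq:MV} shows that $K''$ is a model for $Y''$, and we are done.

Suppose that $\ker\phi\ne0$. Then the differential of $K''$ is not injective, so the product $\delta f_1\wedge\dots\wedge\delta f_a$ in \eqref{eq:explicit} vanishes. Hence $T'_{Y'}T'_Y=0$. On the other hand, the images of $V_0$ and $V_2$ in $\Hs(Y'')$ map to zero in $\ker\phi$. This group is infinite, being a nonzero subgroup of $V_1$. So $\coker i_*$ is infinite for $Y''$, and $T'_{Y''}=0$ by Lemma~\ref{lem:formula}.
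\end{proof}

\subsection{Signs}

\begin{lemma}\label{lem:theta}
There are canonical parity-preserving isomorphisms $\theta_Y\colon\dl'(Y)\to\dl(Y)$. They respect disjoint unions and the trivializations for mapping cylinders. They also respect the gluing isomorphisms whenever $\phi$ is injective.
\end{lemma}

\begin{proof}
For an integral complex $C$ of finite amplitude, we first define a parity-preserving isomorphism
\[
\theta_C\colon\dl\Big(\big(\textstyle\bigoplus_rH_r(C)\big)[1]\Big)\to\dl(C).
\]
Both sides are infinite cyclic, so it suffices to tensor with $\R$ and match orientations. Over $\R$, the filtration by truncations gives $\dl(C)\cong\bigotimes_r\dl(H_r[r])$. Fix once and for all a generator of each odd line $\dl(\R[r])$, using the standard one for $r=1$. A basis of $H_r$ then gives generators of both $\dl(H_r[1])$ and $\dl(H_r[r])$. A change of basis $g$ multiplies them by $\det g$ and $(\det g)^{\pm1}$, which have the same sign. Matching these generators defines $\theta_C$.

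The map $\theta_C$ is natural for quasi-isomorphisms. Suppose a short exact sequence of complexes has zero connecting maps. Then its truncations are again short exact, so (D2) shows that $\theta$ respects its additivity isomorphism.

Define $\theta_Y$ by comparing \eqref{eq:dprime} with $\dl(C(F_1))\otimes\dl(Y)\cong\dl(C(Y))$, using $\theta_{C(F_1)}$ and $\theta_{C(Y)}$. The claims about disjoint unions and cylinders follow from the previous paragraph.

For gluing, consider any pushout $D''=D'\oplus_XD$ along inclusions of a complex $X$. The sequence $0\to X\to D'\oplus D\to D''\to0$ is the middle row of the diagram
\[
\begin{array}{ccccc}
0&\to&D'&\to&D'\\
\downarrow&&\downarrow&&\downarrow\\
X&\to&D'\oplus D&\to&D''\\
\downarrow&&\downarrow&&\downarrow\\
X&\to&D&\to&D/X .
\end{array}
\]
By (D2), the isomorphism $\dl(D'')\cong\dl(D')\otimes\dl(D/X)$ is determined by the additivity isomorphisms of the middle and bottom rows. Apply this once to $C(F_1),C(Y'),C(Y)$ and once to $V_1[1],K',K$. After cancelling the line of $F_2$, the results are \eqref{eq:dglue} and the isomorphism of Lemma~\ref{lem:glue}. The bottom rows correspond under $\theta$ by the definition of $\theta_Y$. If $\phi$ is injective, the Mayer--Vietoris connecting maps vanish, so the middle rows correspond as well.
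\end{proof}

Define $\Wc(Y,\mu)$ by applying $T'_Y$, then $\theta_Y$, and then $\mu$.

\begin{proposition}\label{prop:compare}
If $Y$ is strict, then $\theta_YT'_Y=T_Y$, and this map is $\VFN(Y)$ up to sign.
\end{proposition}

\begin{proof}
Here $V_i=H_1(F_i,S_i^+)$ and $\Hs(Y)=H_1(Y,R^+)\oplus H_2(Y,R^+)$, where the second summand is free. Thus
\[
\coker i_*=H_1(Y,F_0\cup R^+\cup F_1)\oplus H_2(Y,R^+).
\]
So $|K_Y|$ is the element $|K_{Y,\Gamma}|$ of \cite[Theorem 1.7]{MR}, and \eqref{eq:formula} is the definition of $\VFN(Y)$ given there.

If $H_2(Y,R^+)\ne0$, then $T'_Y=0$ by Lemma~\ref{lem:formula}. In this case $\delta$ has a kernel in any presentation of $C(F_1)\subset C(Y)$, so $T_Y=0$ too. If $H_2(Y,R^+)=0$, choosing representative chains gives a quasi-isomorphism $K\to C(Y)$ that restricts to quasi-isomorphisms $V_i[1]\to C(F_i)$. It induces $\theta_Y$, since all homology lies in degree one. Now apply Proposition~\ref{prop:transfer}(c).
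\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
By Lemmas~\ref{lem:glue} and \ref{lem:theta}, $\Wc$ respects composition. When $\phi$ is not injective both sides vanish, so no comparison of lines is needed. Mapping cylinders act by their induced maps, by Proposition~\ref{prop:transfer}(a). The wedge product gives the monoidal structure, which is natural by Proposition~\ref{prop:transfer}(d). Its coherence follows as in the proof of Theorem~\ref{thm:extended}. Formula \eqref{eq:formula} is Lemma~\ref{lem:formula}.

Forgetting $\mu$ leaves a homogeneous map defined up to sign. Moving the line $\dl'(Y)$ to the right in Proposition~\ref{prop:transfer}(d) gives, up to an overall sign, the rule $(f\otimes g)(x\otimes y)=(-1)^{|f||y|}f(x)\otimes g(y)$ used in $\Abpm$. Taking $\ell=\Z$ in degree $-d$ recovers the degree shift by $d$ and the monoidal structure maps of \cite[Theorem 1.14]{MR}. Proposition~\ref{prop:compare} completes the proof.
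\end{proof}

\section{Comparison with $[\BSDA]$ over integral group rings}\label{sec:ZH}

\subsection{Cellular generators}

Let $A=\Z[G]$, and let $L$ come from a principal $G$-bundle over a compact pair. Triangulate the pair, and order, orient and lift the relative simplices. This gives a basis of the simplicial chain complex, and hence a generator of the determinant line. Other orderings, orientations and lifts change this generator by $\pm G$.

We use the following standard fact \cite[Sections 7--9]{Mil}, \cite{Cha}; see also \cite[Section 3]{FJR}. The chain homotopy equivalences that compare two triangulations, or a triangulation and the core complex of a relative handle decomposition, have trivial Whitehead torsion. Their determinants therefore lie in $\pm G$. So the set of \emph{cellular generators} obtained in these ways is a single $\pm G$-orbit, which depends only on the pair and the bundle.

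Additivity for a triple sends a product of cellular generators to a cellular generator, as one sees by triangulating the triple. The canonical generator for a mapping cylinder is cellular, because a cylinder collapses to its end. The first assertion of Theorem~\ref{thm:ZH} now follows from Theorem~\ref{thm:extended}, by forgetting signs as in the proof of Theorem~\ref{thm:all}.

\subsection{Matrix entries}

Let $Y$ be strict and connected, let $G=H=H_1(Y)$, and use the maximal abelian cover. We recall what we need from \cite[Sections 3 and 9]{MR}. A set of choices $\Xi_{\mathrm{norm}}$ includes a Heegaard diagram, which gives a handle decomposition of $Y$ relative to $R^+$ with only 1-handles and 2-handles. After choosing lifts, its core complex is a based free complex $\widehat K=[\widehat K_2\to\widehat K_1]$ over $\Z[H]$. Let $\widehat M$ be the matrix of its differential, and let $a=\rank\widehat K_2$.

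Among the 1-cells are cells $e^{\mathrm{in}}_1,\dots,e^{\mathrm{in}}_{n_0}$ and $e^{\mathrm{out}}_1,\dots,e^{\mathrm{out}}_{n_1}$. Up to sign, they represent the images in $H_1(C(Y))$ of the bases of $V(F_0)$ and $V(F_1)$ given by lifted matching arcs. We use the same letters for these bases, and we list the outgoing cells first among the rows of $\widehat M$.

Let $\beta$ denote $[\BSDA(Y,\Gamma;\Xi_{\mathrm{norm}})]^{\Z[H]}_{\mathrm{comb}}$. It has degree $c=n_1+\chi(Y,R^+)$. Take index sets $X$ and $J$ with $|X|=k$ and $|J|=k+c$. By \cite[Corollary 9.18 and Definition 9.19]{MR}, the coefficient of $e_J^{\mathrm{out}}$ in $\beta(e_X^{\mathrm{in}})$ is, up to an overall sign,
\begin{equation}\label{eq:MR}
(-1)^{\mathrm{inv}(J,J^c)+(n_1+a)k}\det\big[-e^{\mathrm{out}}_{J^c}\mid\widehat M\mid e^{\mathrm{in}}_X\big].
\end{equation}
Here the outer blocks consist of the indicated basis vectors as columns. The first sign is defined by $\omega(e_J^{\mathrm{out}}\wedge e_{J^c}^{\mathrm{out}})=(-1)^{\mathrm{inv}(J,J^c)}$, where $\omega$ is the volume form of the basis $e^{\mathrm{out}}$.

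\begin{proof}[Proof of the second assertion of Theorem~\ref{thm:ZH}]
Choose cycles representing the basis of $V(F_1)$. This gives a quasi-isomorphism $V(F_1)[1]\to C(F_1)$. After a chain homotopy, the equivalence $\widehat K\to C(Y)$ extends it. By Proposition~\ref{prop:transfer}(c), we may then compute $T_Y$ from the inclusion $V(F_1)[1]\subset\widehat K$.

The 2-cells and the remaining 1-cells give a generator $\nu$ of $\dl(Y)$. The product of the outgoing cells is a cellular generator for $(F_1,S_1^+)$, since the matching arcs are the cores of a handle decomposition. Its product with $\nu$ is a cellular generator for $(Y,R^+)$. Hence $\nu$ is cellular.

Write $T_Y=T\otimes\nu$. Take $\tilde x=e_X^{\mathrm{in}}$ in \eqref{eq:explicit}, and wedge on the left with $e^{\mathrm{out}}_{J^c}$. The omitted terms then have more than $n_1$ factors from $V(F_1)$, so they vanish. We get
\[
\omega\big(e^{\mathrm{out}}_{J^c}\wedge Te^{\mathrm{in}}_X\big)=\pm\det\big[e^{\mathrm{out}}_{J^c}\mid e^{\mathrm{in}}_X\mid\widehat M\big],
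\]
with a sign independent of $X$ and $J$. Put $m=|J^c|=n_1-k-c$. Reordering the wedge factors and the columns in \eqref{eq:MR} gives
\[
\omega\big(e^{\mathrm{out}}_{J^c}\wedge\beta e^{\mathrm{in}}_X\big)=\pm(-1)^{m(n_1-m)+(n_1+a)k+m+ak}\det\big[e^{\mathrm{out}}_{J^c}\mid e^{\mathrm{in}}_X\mid\widehat M\big].
\]
The exponent is congruent modulo $2$ to $n_1(m+k)=n_1(n_1-c)$, which does not depend on $X$ or $J$. Therefore $\beta=\pm T$.
\end{proof}

\begin{remark}
Let $A$ be a field, and let $Y\colon\emptyset\to\emptyset$ be admissible with $C(Y)$ acyclic. By Proposition~\ref{prop:transfer}(a), $T_Y(1)$ is the canonical generator of $\dl(Y)$. Its coordinate in a basis of lifted cells is the Reidemeister torsion of $(Y,R^+)$. For a solid torus with $R^+=\emptyset$ and holonomy $t\in\Q(t)$, this coordinate is $\pm t^r(t-1)^{-1}\notin\Z[t^{\pm1}]$. So Theorem~\ref{thm:all} has no analogue with local coefficients that extends $\Vc$ and commutes with change of rings.
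\end{remark}

\section{Obstructions}\label{sec:nogo}

We prove the three parts of Theorem~\ref{thm:nogo}. Honda--Kazez--Mati\'c \cite{HKM} found a sign obstruction of the same type as (1) for contact classes. Part (3) is an instance of the semisimplicity of fully dualizable algebras; compare \cite{SP,BDSV}.

\begin{proof}[Proof of (1)]
Let $F$ be a disk with two $S^+$ intervals, so that $H_1(F,S^+)=\Z\gamma$. Let $h$ be the mapping cylinder of the half-turn of $F$. It acts by $1\mapsto1$ and $\gamma\mapsto-\gamma$, up to an overall sign.

Let $Y_0,Y_1\colon\emptyset\to F$ be the two balls whose sutures are two arcs. In $Y_0$ the region $R^+$ is two disks, and in $Y_1$ it is one disk. By \eqref{eq:formula}, their values are $\pm1$ and $\pm\gamma$. The half-turn extends over both balls, so $h\circ Y_i=Y_i$. In a functorial choice of signs, $h$ would therefore fix both $1$ and $\gamma$, which is impossible.
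\end{proof}

\begin{proof}[Proof of (2)]
Let $D$ be the disk with $S^+=\emptyset$. Let $u,v\colon\emptyset\to D$ be balls, with $R^+$ empty for $u$ and $R^+$ a disk for $v$. Let $\bar u,\bar v\colon D\to\emptyset$ be their reverses. The composites $\bar uv$ and $\bar vu$ are balls with one suture, and have value $\pm1$. The composite $\bar vv$ is a ball in which $R^+$ is two disks, and has value $0$. All three are strict. If the state space of $D$ had rank at most one, these values would satisfy $(\bar vv)(\bar uu)=\pm(\bar uv)(\bar vu)$, that is, $0=\pm1$.
\end{proof}

\begin{proof}[Proof of (3)]
Suppose that $\Uc$ is such a pseudofunctor. After extending scalars, we may assume that it takes values in $\Alg_k$ for a field $k$.

Every object of $\Bord_A^{\mathrm{all}}$ has a dual, with evaluation and coevaluation given by bent cylinders. Every 1-morphism $F$ has both adjoints. Before lines are attached, the adjoint is the reversed surface $F^\dagger$, and the unit and counit are both $F\times I$ with its boundary divided appropriately. Choose the line on $F^\dagger$ so that the unit admits an isomorphism $\mu$. A triangle identity and \eqref{eq:dglue} show that the counit then admits one too. Both triangle composites are invertible, which suffices for an adjunction.

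Let $Z$ be an interval with $Z^+=\partial Z$ and $P=\emptyset$, and let $\Bc=\Uc(Z)$. Duals are unique up to equivalence, and $\Bc^{\mathrm{op}}$ is dual to $\Bc$ with evaluation bimodule $\Bc$. This evaluation therefore has both adjoints, so $\Bc$ is projective over $\Bc\otimes\Bc^{\mathrm{op}}$. It follows that every graded $\Bc$-module $M$ is a summand of $\Bc\otimes_kM$, and hence is projective. In particular, graded submodules are direct summands. So for each homogeneous endomorphism $f$ of $M$ there is an endomorphism $g$ of the opposite degree with $fgf=f$.

Let $D\colon\emptyset\to Z$ be a disk whose remaining boundary consists of three arcs with signs $+,-,+$, and put $M=\Uc(D)$. One of the adjoints $D^\dagger$ is sent to $\mathrm{Hom}_{\Bc}(M,\Bc)$, and $M$ is finitely generated and projective. Thus
\[
\mathrm{End}_{\Bc}(M)\cong\Uc(D^\dagger\circ D).
\]
The surface $D^\dagger\circ D$ is a disk with two $S^+$ intervals, which is strict. So $\mathrm{End}_{\Bc}(M)$ is one-dimensional in each of two consecutive degrees and zero elsewhere. One of these degrees is $0$, because of the identity. Hence $M$ has a nonzero endomorphism $f$ of degree $1$ or $-1$, and no nonzero endomorphism of the opposite degree. This contradicts $fgf=f$.
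\end{proof}

\end{document}
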